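\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\NC}{\textsf{NC}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{#1}.}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Smallest generating sets of permutation groups\\ in polylogarithmic parallel time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a smallest generating set of a permutation group, or of a quotient
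of one, can be found deterministically in polylogarithmic time on polynomially
many processors. We also reduce the expected number of generating tests in the
sequential algorithm of Holt and Tracey from $O(n^2\log n)$ to $O(n)$, where $n$
is the degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Holt and Tracey~\cite{HT}, building on work of Lucchini and Thakkar~\cite{LT},
show that a generating set of the least possible size $d(G)$ in a group
$G\le\Sym(n)$ can be found by a Las Vegas algorithm in expected polynomial time.
On average they need $O(n^2\log n)$ \emph{generating tests}, or
$O(n^2/\sqrt{\log n})$ for transitive $G$, where a generating test decides
whether given elements generate $G$ modulo a given normal subgroup. To our
knowledge this is the best result in the literature for permutation groups;
see~\cite{DKST} for a recent account. For groups given by their multiplication
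tables, Collins, Grochow, Levet and Wei{\ss}~\cite{CGLW} place the problem in
\NC, the class of problems that can be solved deterministically in
polylogarithmic time on polynomially many processors. Our main result is that
the same is true for permutation groups, although their orders can be
exponential in their degrees.

\begin{theorem}\label{thm:main}
Given generators of groups $K\trianglelefteq G\le\Sym(n)$, a smallest generating
set of $G/K$ can be found in \NC.

More generally, suppose that we are also given $N\trianglelefteq G$ containing
$K$, and elements with $G=\langle g_1,\ldots,g_d\rangle N$, where $d\ge d(G/K)$.
Then elements $h_i\in Ng_i$ with $G=\langle h_1,\ldots,h_d\rangle K$ can be found
in \NC.
\end{theorem}

A separate, sequential, algorithm improves both of the numerical bounds
in~\cite{HT}.

\begin{theorem}\label{thm:tests}
The algorithm of~\cite{HT} has a Las Vegas variant, running in expected
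polynomial time, whose expected number of generating tests is $O(n)$ for every
$G\le\Sym(n)$.
\end{theorem}

The algorithms of~\cite{HT,LT} lift generators through one chief factor at a
time, and there can be linearly many factors. For Theorem~\ref{thm:main} we use a
normal series of length $O(\log n)$, and lift through all the chief factors in a
layer together. In an abelian layer, we halve in each round the number of factors
that are still missing. In a non-abelian layer, we prepare a short list of
candidates for each factor, and then choose compatible candidates by finding a
maximal independent set in a graph.

Most of the work is in the construction of these lists. For small simple groups
we adapt an idea of Lucchini and Menegazzo~\cite{LM}, who exclude diagonal
subgroups by comparing the orders of cycle products. For large simple groups we
use elements with small centralisers instead, together with fixed point ratios in
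the manner of Guralnick and Kantor~\cite{GK}.

Both theorems depend on the classification of finite simple groups. The exponents
in Theorem~\ref{thm:main} are large, and we have not implemented either
algorithm.

\section{Definitions and preliminary results}\label{sec:defs}

Maps act on the right, logarithms are to base $2$, and $m_p$ is the $p$-part of
an integer $m$. We identify a non-abelian simple group $S$ with $\Inn(S)$, and
write $P(S)$ for its least faithful permutation degree. By adding fixed points we
may assume that $n\ge\max\{5,d\}$.

Let $F$ be the free group on $f_1,\ldots,f_d$. The value of $w\in F$ at a tuple
$\bg=(g_1,\ldots,g_d)$ is written $w(\bg)$, and tuples are multiplied
componentwise. A \emph{lift} of $\bg$ through a normal subgroup $N$ is a tuple
congruent to $\bg$ modulo $N$. Gasch\"utz's lemma \cite[Lemma 1]{LT} says that if
$\bg$ generates a finite group $G$ modulo $N$ and $d\ge d(G)$, then some lift of
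$\bg$ generates $G$. Scott's lemma~\cite{Scott} says that a subdirect product of
non-abelian simple groups is a direct product of full diagonal subgroups, whose
supports partition the set of factors.

We use the following bounds for $G\le\Sym(n)$. Its composition length is at most
$4n/3$, and is $O(\log n)$ if $G$ is primitive~\cite{GPRV}. A chief series has at
most $n$ non-abelian factors \cite[Lemma 3]{HT}. If $S^b$ is one of them, and
$\delta$ factors of the series are $G$-equivalent to it, then
\cite[Lemmas 2 and 8]{HT} give
\begin{equation}\label{eq:degree}
 \delta b\,|\Out(S)|\le\delta b\,P(S)\le n.
\end{equation}

\begin{lemma}\label{lem:tools}
The following can be done in \NC.
\begin{enumerate}
\item[(i)] For permutation groups: testing membership, and finding orders, normal
closures, pointwise stabilisers of sets, and composition series~\cite{BLS}.
\item[(ii)] For permutation groups: finding a Sylow subgroup, and an element
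conjugating one given Sylow subgroup to another~\cite{KLM}.
\item[(iii)] Finding ranks and solving linear equations over $\F_p$, for
$p\le n$~\cite{Mul}.
\item[(iv)] Finding a maximal independent set in a graph~\cite{Luby}.
\end{enumerate}
\end{lemma}

We also use the standard parallel algorithms for connected components and
spanning trees. Pointwise stabilisers give kernels of actions. They also let us
find $g\in G$ with $\alpha_i^g=\beta_i$ for given points $\alpha_i,\beta_i$, if
there is one. To do this, let $G\wr C_2$ act on ordered pairs, and look for a
generator of the pointwise stabiliser of the pairs $(\alpha_i,\beta_i)$ that lies
outside the base group. In particular we can find preimages under actions, and
transversals for a chain of point stabilisers. The latter keep all generating
sets of size $O(n^2)$. Subgroups of quotient groups are represented by their full
preimages.

The next lemma is the derandomised squaring of Rozenman and Vadhan~\cite{RV},
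which was applied to permutation groups, sequentially, in~\cite{AMNV}. We include
the argument because the construction of transversals in \NC, which follows from
it, is mentioned as an open problem in~\cite{LST}.

\begin{lemma}\label{lem:sample}
Let $\varepsilon=n^{-c}$ with $c>0$ fixed. Given $G\le\Sym(n)$, we can find in
\NC\ a list $Z$ of elements of $G$ such that, for every coset of every subgroup
$H\le G$, the proportion of entries of $Z$ in that coset is within $\varepsilon$
of $1/|G:H|$.
\end{lemma}

\begin{proof}
Let $\lambda(Z)$ be the largest operator norm of $|Z|^{-1}\sum_{z\in Z}z$ in a
non-trivial irreducible unitary representation of $G$. By considering the
permutation module on the cosets of $H$, we see that it is enough to achieve
$\lambda(Z)\le\varepsilon$.

Start with the transversals of a stabiliser chain and their inverses. Pad this
list with identity elements, so that these make up at least half of it and its
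length is a square of size $O(n^2)$. The Cayley graph has diameter at most $n$,
so $\lambda(Z)\le1-n^{-O(1)}$ by the diameter bound for the spectral
gap~\cite{DSC}.

For $\mu\le1/2$, an even power of the Gabber--Galil expander~\cite{GG} is a
regular graph on the entries of $Z$, of square degree $\mu^{-O(1)}$, whose
non-trivial normalised eigenvalues have modulus at most $\mu$. Let $Z'$ list the
products $zz'$ along its directed edges. The normalised adjacency matrix is
$(1-\mu)J+\mu J'$, where $J$ is the averaging matrix and $\|J'\|\le1$. Hence
\[ \lambda(Z')\le(1-\mu)\lambda(Z)^2+\mu . \]
After $O(\log n)$ such rounds with $\mu=1/100$, we have a list of polynomial
length with $\lambda(Z)\le\lambda_0:=1/4$. Further rounds with $\mu=\lambda_j^2$
give the bounds $\lambda_{j+1}=2\lambda_j^2$. As $2\lambda_j=2^{-2^j}$, we reach
$\varepsilon$ in $O(\log\log n)$ of these rounds, and together they multiply the
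length by $\varepsilon^{-O(1)}$.
\end{proof}

Thus we can find in \NC\ a transversal of any subgroup of polynomial index, the
elements of any section of polynomial order, and the conjugates of any subgroup
that has polynomially many conjugates.

\begin{lemma}\label{lem:action}
Suppose that we are given $N\trianglelefteq G\le\Sym(n)$ and a non-abelian simple
subnormal subgroup $S=T/N$ of $G/N$. Let $A\cong S^b$ be its normal closure, a
minimal normal subgroup of $G/N$. We can find in \NC\ the simple factors of $A$,
and an action of $G$ of degree at most $n^2$ with kernel $C_G(A)$.
\end{lemma}

\begin{proof}
The simple factors are the conjugates of $S$. Take the first term in a stabiliser
chain of $T$ whose image $Y$ in $S$ is proper, so that $|S:Y|\le n$. If $Y=1$,
replace it by a non-trivial cyclic subgroup. By~\eqref{eq:degree}, $Y$ has at
most $b|\Out(S)|n\le n^2$ conjugates under $G$. On these, $C_G(A)$ acts trivially
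and $A$ does not. Since the image of $A$ is the only minimal normal subgroup of
$G/C_G(A)$, the kernel is $C_G(A)$.
\end{proof}

A series like the following one, of length $O(\log^2n)$, is constructed
in~\cite{BLS}.

\begin{lemma}\label{lem:series}
Given normal subgroups $K\le N$ of $G\le\Sym(n)$, we can find in \NC\ a series of
$O(\log n)$ normal subgroups of $G$, running from $N$ to $K$, in which each factor
is either abelian of squarefree exponent or a direct product of non-abelian
simple groups. In the latter case we can also find the simple factors.
\end{lemma}

\begin{proof}
For $P\le\Sym(n)$, let $P_1$ be the intersection of $P$ and all
$M\trianglelefteq P$ for which $P/M$ is non-abelian simple. Let
$P_2=[P_1,P_1]P_1^e$, where $e$ is the product of the primes up to $n$. These
subgroups are characteristic in $P$, and $P_2$ lies in every maximal normal
subgroup of $P$.

To find them, take a composition series $1=C_0<\cdots<C_t=P$, and let $D_i$ be
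the normal closure of $C_i$ in $P$. Given $M$ as above, let $i$ be least with
$C_i\not\le M$. Then $D_{i-1}\le M$, and $C_iD_{i-1}/D_{i-1}$ is a simple
subnormal subgroup of $P/D_{i-1}$ mapping onto $P/M$. Its normal closure
$D_i/D_{i-1}$ is minimal normal, and so is a direct complement of $M/D_{i-1}$.
Thus $M=C_P(D_i/D_{i-1})$. We therefore obtain every $M$ by applying
Lemma~\ref{lem:action} to all the non-abelian groups $C_iD_{i-1}/D_{i-1}$, and
keeping the actions whose images have order $|C_i:C_{i-1}|$. Kernels of unions of
these actions give $P_1$ and the simple factors of $P/P_1$, and $P_2$ is a normal
closure.

Now iterate $P\mapsto P_2$, starting with $P=N$. Each iteration replaces any
non-trivial homomorphic image of $P$ by a proper normal subgroup of that image.
On an orbit of size $m>1$, the group $P$ acts primitively on some system of $s>1$
blocks. After $O(\log s)$ iterations this action is trivial, and the orbit has
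split into orbits of size at most $m/s$. By induction we reach the trivial group
after $O(\log n)$ iterations. Finally, multiply all the terms by $K$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $S$ be a non-abelian simple group.
\begin{enumerate}
\item[(i)] Any two cosets of $S$ in $\Aut(S)$ have representatives $x,y$ with
$\langle x,y\rangle\ge S$.
\item[(ii)] There is a prime $p$ such that each coset of $S$ in $\Aut(S)$
contains elements $x,x'$ with $|x|_p\ne|x'|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
An almost simple group $X$ with socle $S$ has $d(X)=\max\{2,d(X/S)\}$
by~\cite{DVL}, so (i) follows from Gasch\"utz's lemma. Part (ii) is the lemma in
\cite[Section 2]{LM}; see also \cite[Lemma 6]{LN}.
\end{proof}

The last two lemmas of this section are proved in the Appendix. Put
$\kappa=n^{22}$, and call an automorphism of $S$ \emph{rigid} if its centraliser
in $\Aut(S)$ has order at most $\kappa$.

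\begin{lemma}\label{lem:large}
There is an absolute constant $c_0\ge1$ with the following property. Suppose that
we are given an almost simple permutation group $X$ of degree at most $n^2$, its
socle $S$, and elements $x_1,\ldots,x_t,y\in X$, where $P(S)\le n$ and
$|S|>n^{c_0}$. Then we can find the following in \NC.
\begin{enumerate}
\item[(i)] If $t\ge2$: rigid elements $x_i'\in Sx_i$, and $\kappa^4$ distinct
elements $y'\in Sy$ such that $\langle x_1',\ldots,x_t',y'\rangle\ge S$.
\item[(ii)] If $t=1$: a list of pairs in $Sx_1\times Sy$, each generating a
subgroup containing $S$, that meets more than $n$ orbits of $\Aut(S)$ acting by
conjugation.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:module}
Let $V$ be an $\F_pG$-module given by matrices, where $p\le n$. We can find in
\NC\ its radical, and an isomorphism $V/\Rad(V)\cong\bigoplus_jM_j^{k_j}$ with the
$M_j$ irreducible and pairwise non-isomorphic.
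\end{lemma}

\section{The algorithm}\label{sec:algo}

It is enough to prove the second assertion of Theorem~\ref{thm:main}. For the
first, we then run the algorithm with $N=G$ and $\bg=(1,\ldots,1)$ for all
$d\le n$ in parallel, abandoning any run that fails or exceeds its resource
bounds. Since $d(G/K)\le n$, the shortest output that generates $G/K$ has length
$d(G/K)$.

We descend the series of Lemma~\ref{lem:series}. It has $O(\log n)$ layers, so we
need only lift through one layer in \NC. For this section and the next, we factor
out the lower term of the layer and call the quotient $G$. Thus $d\ge d(G)$, and
$\bg$ generates $G$ modulo the layer.

\step{Lifting through an abelian layer}
Call the layer $V$. Its Sylow subgroups are vector spaces. In each we extract a
basis from a list of generators by comparing the orders of the groups generated
by initial segments. Each coordinate of a vector is then found by at most $n$
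membership tests in the span of the other basis vectors. So we can compute the
matrices by which $G$ acts, and apply Lemma~\ref{lem:module}.

If $H$ is generated by a lift of $\bg$, then $H\cap V$ is a submodule. It equals
$V$ if and only if it maps onto every homogeneous component of $V/\Rad(V)$. We may
therefore treat these components in parallel, each in the corresponding quotient
of $G$, and multiply the resulting corrections. So assume that $V=M^k$ with $M$
irreducible, and let $E$ be the field $\End_G(M)$.

Put $H=\langle\bg\rangle$. Let $W$ be the sum of those summands of $M^k$ that are
not contained in the group generated by $H$ and the earlier summands. Then
$G=W\rtimes H$, and $W=M^h$ for some $h$. If $h=0$ we have finished. Otherwise we
shall change $\bg$ so that $h$ is at least halved, and $O(\log n)$ repetitions
will complete the step.

Let $R$ be the kernel of the map $F\to H$ defined by $\bg$. For $t\in M^d$,
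evaluation at $t\bg$ in $M\rtimes H$ restricts to an $F$-equivariant homomorphism
$\partial t\colon R\to M$, and $\partial t$ depends $E$-linearly on $t$. Given
$t_1,\ldots,t_a\in M^d$ with $a\le h$, let $\bg[t_1,\ldots,t_a]$ be the lift of
$\bg$ obtained by using $t_j$ in the $j$-th summand of $W$. The group it generates
covers $G/W$, and meets $W$ in the image of
$(\partial t_1,\ldots,\partial t_a)$. This image is a submodule of $M^a$, and its
annihilator in $\Hom_G(M^a,M)=E^a$ is the space of linear relations among the
$\partial t_j$. Hence
\begin{equation}\label{eq:rank}
 |\langle\bg[t_1,\ldots,t_a]\rangle|=|H|\,|M|^r,\qquad
 r=\dim_E\langle\partial t_1,\ldots,\partial t_a\rangle .
\end{equation}
So one order computation finds the rank of any $h$ or fewer of the maps
$\partial t$. By Gasch\"utz's lemma applied to $W$, we have
$\dim_E\partial(M^d)\ge h$.

Call a subset of $M^d$ \emph{free} if $\partial$ maps it to a linearly independent
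family. Start with the free singletons in an $\F_p$-basis of $M^d$. As long as all
our sets have size less than $h/2$, pair them off (leaving one over if
necessary), and replace each pair by a maximal free subset of its union. This
subset is found by applying~\eqref{eq:rank} to all initial segments of the union.
The images of our sets always span $\partial(M^d)$, so within $O(\log n)$ rounds
we obtain a free set $\{t_1,\ldots,t_a\}$ with $h/2\le a\le h$. Replacing $\bg$ by
$\bg[t_1,\ldots,t_a]$ replaces $h$ by $h-a$, as required.

\step{Lifting through a non-abelian layer}
Now $d\ge2$, and the layer is a product $A_1\times\cdots\times A_k$ of non-abelian
minimal normal subgroups of $G$. We use the following result, which is proved in
Section~\ref{sec:lists}.

\begin{proposition}\label{prop:list}
Let $A$ be one of the $A_j$. We can find in \NC\ a list $\mathcal L\subseteq A^d$
with the following property. Suppose that $J\trianglelefteq G$ with $J\cap A=1$,
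and that $\bg'$ is congruent to $\bg$ modulo $C_G(A)$ and generates $G$ modulo
$AJ$. Then $\ba\bg'$ generates $G$ modulo $J$ for some $\ba\in\mathcal L$.
\end{proposition}

Find such lists $\mathcal L_1,\ldots,\mathcal L_k$ in parallel. For
$I\subseteq\{1,\ldots,k\}$ put $J_I=\prod_{i\notin I}A_i$. Form a graph whose
vertices are the pairs $(j,\ba)$, with $\ba\in\mathcal L_j$, for which $\ba\bg$
generates $G$ modulo $J_{\{j\}}$. Join distinct vertices $(i,\ba)$ and $(j,\ba')$
if $i=j$, or if $\ba\ba'\bg$ fails to generate $G$ modulo $J_{\{i,j\}}$. Find a
maximal independent set $\{(i,\ba_i):i\in I\}$, and return
$\bg'=(\prod_{i\in I}\ba_i)\bg$.

To see that this is correct, work first in $G/J_I$. The intersection of
$\langle\bg'\rangle$ with $\prod_{i\in I}A_i$ projects onto every simple factor
and every product of two simple factors. By Scott's lemma, $\bg'$ generates $G$
modulo $J_I$. Suppose that some $j$ is not in $I$. Then
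Proposition~\ref{prop:list} gives $\ba\in\mathcal L_j$ such that $\ba\bg'$
generates $G$ modulo $J_{I\cup\{j\}}$. So $(j,\ba)$ is a vertex adjacent to none
of the $(i,\ba_i)$, contrary to maximality. Hence $J_I=1$, and
Theorem~\ref{thm:main} follows.

\section{Proof of Proposition~\ref{prop:list}}\label{sec:lists}

\noindent\textbf{Set-up.}
Write $A=S_1\times\cdots\times S_b$. Through $\bg$, the group $F$ acts
transitively on $\{1,\ldots,b\}$. Let $\Gamma$ be the Schreier graph of this
action, with an edge $(u,i)$ from $u$ to $u^{f_i}$ for every $u$ and $i$. Edges
may be traversed in either direction.

We regard $\ba\in A^d$ as a \emph{labelling} of $\Gamma$, in which $(u,i)$ carries
the isomorphism $S_u\to S_{u^{f_i}}$ induced by $a_ig_i$. The $S_u$-component of
$a_i$ affects this label only. So the labels can be multiplied independently by
arbitrary inner automorphisms. The \emph{value} of the walk from $u$ spelt by
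$w\in F$ is the product of its labels, that is, the isomorphism $S_u\to S_{u^w}$
induced by $w(\ba\bg)$. The value of a closed walk at $u$ lies in a coset of $S_u$
in $\Aut(S_u)$ that does not depend on $\ba$. If the walk uses some edge exactly
once, then by changing the label of that edge we can give the walk any value in
this coset. Note also that such an edge is not a bridge.

All the walks that we evaluate have polynomial length. The proof of
Lemma~\ref{lem:action} gives a faithful action of $N_G(S_u)/C_G(S_u)$ of degree at
most $n^2$, on the conjugates of $Y$ that lie in $S_u$. Using these actions we can
compute values and change labels in \NC.

Fix a vertex $v$, to be specified in each case below. Put $S=S_v$, and let
$\phi_\ba\colon F_v\to\Aut(S)$ send an element of the stabiliser of $v$ to the
value of its walk from $v$. Call $\ba$ \emph{diagonal} if there are
\begin{itemize}
\item a block $B$ for $F$ with $v\in B$ and $|B|>1$ (possibly $|B|=b$),
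\item isomorphisms $\theta_u\colon S\to S_u$ for $u\in B$, with $\theta_v=1$, and
\item a homomorphism $\psi$ from the setwise stabiliser $F_B$ to $\Aut(S)$,
\end{itemize}
such that the walk from any $u\in B$ spelt by any $w\in F_B$ has value
$\theta_u^{-1}\psi(w)\theta_{u^w}$. Call $\ba$ \emph{good} if it is not diagonal
and $\phi_\ba(F_v)\ge S$.

\begin{lemma}\label{lem:enough}
A list has the property in Proposition~\ref{prop:list} if it contains $n+1$ good
labellings whose maps $\phi_\ba$ are pairwise non-conjugate under $\Aut(S)$.
\end{lemma}

\begin{proof}
We may factor out $J$, and replacing $\bg$ by $\bg'$ changes no labels. Let $\ba$
be good and put $H=\langle\ba\bg'\rangle$, so that $HA=G$. The projection of
$H\cap A$ to $S$ is invariant under $\phi_\ba(F_v)$. By transitivity, $H\cap A$ is
therefore trivial or subdirect. In the second case it is a product of diagonal
subgroups, whose supports form a system of blocks. If the block $B$ containing $v$
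had size greater than $1$, then the action of $F_B$ on its diagonal subgroup would
make $\ba$ diagonal. So either $H=G$ or $H\cap A=1$.

Suppose that $H\cap A=1$. Then the kernel $R$ of $F\to H$ is that of $F\to G/A$,
which does not depend on $\ba$. The map $\phi_\ba$ factors through $F_v/R$, a
section of $\Sym(n)$, and has almost simple image. By the Jordan--H\"older
theorem, its kernel is the centraliser of one of the at most $n$ non-abelian
factors in a fixed chief series of $F_v/R$. Two of our maps with the same kernel
differ by an isomorphism between almost simple groups with socle $S$, and so are
conjugate under $\Aut(S)$. Hence $H=G$ for at least one of the $n+1$ labellings.
\end{proof}

For $w\in F$, let $\ell(w,u)$ be the length of the cycle of $w$ through $u$. Let
$c(w,u)\in\Aut(S_u)$ be the value of the closed walk from $u$ spelt by
$w^{\ell(w,u)}$. As $u$ moves round a cycle of $w$, these automorphisms correspond
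under isomorphisms of the groups $S_u$. Suppose that $\ba$ is diagonal, let
$\ell_0>0$ be least with $w^{\ell_0}\in F_B$, and put $\xi=\psi(w^{\ell_0})$. Then
\begin{equation}\label{eq:root}
 c(w,u)=\theta_u^{-1}\,\xi^{\ell(w,u)/\ell_0}\,\theta_u\qquad(u\in B).
\end{equation}

\step{The list when $|S|\le n^{c_0}$}
If $bd<200$ or $|S|^{bd}\le n^5$, then $|A|^d\le n^{200c_0}$. We take
$\mathcal L=A^d$, which works by Gasch\"utz's lemma. So assume that $bd\ge200$ and
$|S|^{bd}>n^5$.

We can list the groups $N_G(S_u)/C_G(S_u)$. So we can find by exhaustive search a
prime $p$ with the property in Lemma~\ref{lem:small}(ii) for the cosets in these
groups, and also any elements supplied by that lemma. Say that $w$
\emph{separates} $u$ from $v$ if $\ell(w,v)_p\le\ell(w,u)_p$ and
\[
 |c(w,u)|_p\ne\max\Bigl\{1,\ |c(w,v)|_p\,\frac{\ell(w,v)_p}{\ell(w,u)_p}\Bigr\}.
\]
By~\eqref{eq:root}, no vertex in the block $B$ of a diagonal labelling is
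separated from $v$.

\case{Choosing the walks}
Renumber the generators so that $f_1$ has the fewest cycles, say $c_1$. Among its
cycles choose one, $\rho$, whose length $\ell$ has least $p$-part, and let
$v\in\rho$. Let $B^*$ be the set of vertices $u$ such that, for all $w\in F$, we
have $u^w\in\rho$ if and only if $v^w\in\rho$. This is a block contained in
$\rho$, and it can be computed from the orbits of $F$ on pairs. Let $U$ consist of
$v$ and those vertices $v^{f_1^{\ell/s}}$, for primes $s$ dividing $\ell$, that
lie in $B^*$. Then $|U|\le1+\log b$.

Suppose that $B$ is a block with $v\in B\subseteq\rho$ and $|B|>1$. Then $\rho$ is
a union of translates of $B$, so $B\subseteq B^*$. Also $B$ is an orbit of
$\langle f_1^{\ell/|B|}\rangle$. Therefore
\begin{equation}\label{eq:meet}
 B\cap(U\setminus\{v\})\ne\emptyset .
\end{equation}

Let $i>0$ be least such that $f_2^i$ stabilises $B^*$. As $B^*\subseteq\rho$,
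there is $j$ with $0\le j<\ell$ such that $w=f_2^if_1^j$ fixes $v$, and hence
stabilises $B^*$. The walk spelt by $w$ from a vertex $u\in B^*$ uses the edge
$(u,2)$ once, and uses no other edge $(u',2)$ with $u'\in B^*$.

Let $E_1$ consist of one edge from each cycle of $f_1$. Let $E_2$ consist of one
edge $(u,2)$ for each cycle of $w$ that meets $U$, where $u$ is a vertex of that
cycle. The closed walk defining $c(w,u)$ uses this edge once, and uses no other
edge of $E_2$. So we can delete first the edges of $E_2$ and then those of $E_1$
without disconnecting $\Gamma$. Choose a spanning tree of the remaining graph, and
let $E_0$ be the set of edges of that graph outside the tree. Then
\[ |E_0|\ge(d-1)b-c_1-\log b . \]
If $d=2$ and $f_2$ has $c_2$ cycles, then $(b-c_1)+(b-c_2)\ge b-1$ because
$\Gamma$ is connected. Hence $c_1\le(b+1)/2$ and $|E_0|\ge(b-1)/2-\log b$. If
$d\ge3$, then $|E_0|\ge bd/3-\log b$. Since $bd\ge200$, we get $|E_0|\ge bd/5$ in
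both cases, and so $|S|^{|E_0|}>n$.

\case{Choosing the labels}
By Lemma~\ref{lem:small}(i), fix $x$ and $y$ in the cosets of $c(f_1,v)$ and
$c(w,v)$ with $\langle x,y\rangle\ge S$. Fix the labels on the tree, and take
$n+1$ different assignments of labels to $E_0$. Complete each of them in two
stages.
\begin{enumerate}
\item Label $E_1$ so that $c(f_1,v)=x$, and so that $f_1$ separates from $v$ every
vertex outside $\rho$.
\item Label $E_2$ so that $c(w,v)=y$, and so that $w$ separates from $v$ every
vertex of $U\setminus\{v\}$.
\end{enumerate}
Both stages are possible by Lemma~\ref{lem:small}(ii), because $\ell_p$ is minimal
and $\ell(w,v)=1$. Within a stage the edges are treated independently, and the
second stage does not disturb the first.

If one of these labellings were diagonal, then its block would lie in $\rho$ by
the first stage, and \eqref{eq:meet} would contradict the second. So all $n+1$
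labellings are good. Their maps $\phi_\ba$ are distinct, since they differ on the
closed walks formed from the tree and one edge of $E_0$. An automorphism
conjugating one of these maps to another would centralise $x$ and $y$, and so be
trivial. Thus Lemma~\ref{lem:enough} applies.

\step{The list when $|S|>n^{c_0}$}
If $(b,d)=(1,2)$, then no labelling is diagonal, and we use
Lemmas~\ref{lem:large}(ii) and~\ref{lem:enough}. So assume that
$t:=(d-1)b\ge2$.

Let $v$ be any vertex, let $\sigma$ be the cycle of $f_2$ through $v$, and let $e$
be the edge of $\sigma$ that ends at $v$. This time let $E_1$ consist of one edge
from each cycle of $f_1$ and one from each cycle of $f_2$, with $e\in E_1$.
Deleting $E_1$ leaves $\Gamma$ connected, so we can choose a spanning tree that
avoids $E_1$.

To each of the $t+1$ edges outside the tree we attach a closed walk at $v$. For an
edge not in $E_1$, the walk uses that edge once and otherwise stays in the tree.
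For an edge in $E_1$, it goes along the tree to the corresponding cycle, once
round the cycle, and back. For $e$ the walk is just $\sigma$. By labelling the
edges of $E_1$ last, we can prescribe the values of all these walks arbitrarily
within their cosets.

Apply Lemma~\ref{lem:large}(i), giving $\sigma$ the value $y'$ and the other walks
the values $x_1',\ldots,x_t'$. Let $\mathcal L$ consist of the resulting
$\kappa^4$ labellings. They differ only at $e$, and all satisfy
$\phi_\ba(F_v)\ge S$. The automorphisms $c(f_1,u)$ for all $u$, and $c(f_2,u)$ for
$u\notin\sigma$, are rigid and do not depend on $y'=c(f_2,v)$.

We count the $y'$ for which the labelling is diagonal. Given such a labelling,
choose $u\in B\setminus\sigma$ if possible. Otherwise let $u$ be the first vertex
of $B$ after $v$ along $\sigma$. By~\eqref{eq:root}, the automorphism
$\theta_u^{-1}c(f_1,v)\theta_u$ commutes with $c(f_1,u)$. Both $c(f_1,v)$ and
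$c(f_1,u)$ are rigid, so $\theta_u$ belongs to a set of at most $\kappa^2$
isomorphisms that depends only on $u$. Fix $u$ and $\theta_u$.
\begin{enumerate}
\item If $u\notin\sigma$, then $\theta_u^{-1}y'\theta_u$ commutes with $c(f_2,u)$
by~\eqref{eq:root}. This leaves at most $\kappa$ possibilities for $y'$.
\item Otherwise $u=v^{f_2^j}$ with $0<j<|\sigma|$, and $j$ is the number $\ell_0$
in~\eqref{eq:root} for $w=f_2$. The walk from $v$ spelt by $f_2^j$ avoids $e$, so
its value $\tau$ does not depend on $y'$. Since $\tau=\xi\theta_u$, we have
$y'=(\tau\theta_u^{-1})^{|\sigma|/j}$, and there is only one possibility.
\end{enumerate}
So at most $b\kappa^3\le\kappa^4/2$ members of $\mathcal L$ are diagonal, and the
others are good. An automorphism conjugating one of the maps $\phi_\ba$ to another
centralises the rigid element $x_1'$. The good labellings therefore give at least
$\kappa^3/2>n$ pairwise non-conjugate maps. By Lemma~\ref{lem:enough}, this proves
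Proposition~\ref{prop:list}.

\section{The number of generating tests}\label{sec:tests}

Here we prove Theorem~\ref{thm:tests}. A cyclic group is recognised by checking
that its generators commute and that its order is the least common multiple of
theirs. A single generator is then a product of powers of the given ones. So let
$G\le\Sym(n)$ be non-cyclic. As in~\cite{HT}, we compute a chief series
$1=N_0<\cdots<N_u=G$ in polynomial time and use uniformly random elements of its
terms.

A \emph{pass} starts with $d=2$ and $\bg=(1,1)$, and lifts $\bg$ through the
factors $N=N_k/N_{k-1}$ from the top down. A lift \emph{succeeds} if it generates
$G$ modulo $N_{k-1}$, and we adopt the first successful lift that we test. A
\emph{phase} is a part of the pass during which $d$ is constant.

If $N$ is abelian, we test random lifts, subject to a budget. Suppose that $N$ is
the $j$-th abelian factor of the phase. If $12j$ tests have been spent on abelian
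factors in this phase and there has been no success at $N$, we append an element
of $N_k\setminus N_{k-1}$ to $\bg$. The longer tuple generates $G$ modulo
$N_{k-1}$, and a new phase begins with the next factor.

If $N$ is non-abelian and $|N|^{d-1}>4n$, we test random lifts until one succeeds.
If $|N|^{d-1}\le4n$, we list the at most $16n^2$ lifts modulo $N_{k-1}$ in random
order. The \emph{type} of a lift is the isomorphism class of the group $N$
equipped with the $d$ automorphisms that the lift induces. We test the lifts in
turn, but skip those centralised by a non-trivial element of $N$, and those whose
type has already been tested in this phase, at this factor or an earlier one. If
none succeeds, we append the identity to $\bg$ and treat $N$ again. Types can be
compared in polynomial time without generating tests, since $|N|\le4n$ and an
isomorphism is determined by the images of two generators of one simple factor.

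At the end of the pass we return $\bg$, unless the last increase, say from $d$ to
$d+1$, took place at an abelian factor, of order $p^l$. In that case we first
check that $dl\le3n$, and then use the $dl+1$ tests of \cite[Proposition 9]{LT} to
confirm that no lift of length $d$ could have succeeded there. If either check
fails, we begin a new pass.

\case{Correctness}
We must show that no successful lift is skipped. Let $N$ be non-abelian, and let
$R$ be the kernel of the map $F\to G/N_k$ defined by $\bg$. A lift succeeds if and
only if it makes $R$ induce $\Inn(N)$ on $N$. So success at $N$ depends only on the
type, and a successful lift has trivial centraliser in $N$.

Suppose that a successful lift has the same type as a lift $\bh$ tested at an
earlier factor $N'$ in the same phase. Then $\bh$ makes $R$ induce $\Inn(N')$. As
$R$ is contained in the corresponding kernel for $N'$, the lift $\bh$ succeeded
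and was adopted. But then $\bh$ acts on $N'$ as the current tuple $\bg$ does, so
$R$ acts trivially on $N'$, a contradiction.

Hence, by Gasch\"utz's lemma, a tuple is returned only if its last increase in
length was necessary, or if it has length $2$. Its length is therefore $d(G)$.

\case{Cost of the non-abelian factors}
Consider a $G$-equivalence class of $\delta$ factors $N\cong S^b$, and put
$\beta=\delta b|\Out(S)|$. Then $\beta\le n$ by~\eqref{eq:degree}. We use the
following facts from \cite[Sections 3 and 4]{LT}, which also underlie
\cite[Lemma 7]{HT}. Put $L=G/C_G(N)$. The factors in the class are $G$-isomorphic
to the minimal normal subgroups of a quotient of $G$ that is a crown-based power
$L_\delta$. At least $53/90$ of the lifts through $N$ generate $L$, and at most
$(\delta-1)b|N||\Out(S)|$ of those are unsuccessful.

It follows that if $|N|^{d-1}\ge4\beta$, and in particular if $|N|^{d-1}>4n$, then
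more than a third of the lifts succeed. Such a factor costs at most three tests on
average.

Now consider a phase with $|N|^{d-1}<4\beta$. Once the first factor of the class
has been reached, the image of $\bg$ in $L_\delta$ modulo its socle stays fixed
for the rest of the phase. So every type that occurs at a factor of the class is
the type of one of the $|N|^d$ tuples in $L$ with this image modulo the socle. The
tuples with trivial centraliser in the socle form at most $|N|^{d-1}$ orbits under
conjugation by it. The whole class therefore costs at most $|N|^{d-1}$ tests in
this phase. Summing a geometric series over $d$, all such phases cost less than
$5\beta$ tests.

The sum of $\beta$ over all classes is the sum $\omega(G)$ of $|\Out(S)|$ over the
non-abelian composition factors $S$ of $G$. We claim that $\omega(G)\le4(n-o)$,
where $o$ is the number of orbits. A primitive group of degree $s>1$ contains
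$A_s$ or has order less than $4^s$~\cite{PS}. Since $|\Out(S)|\le\log|S|$
(see~\cite{GPRV}), it has $\omega\le4(s-1)$ in either case. If $G$ acts
primitively on $s$ blocks in one of its orbits, then the kernel has at least
$o+s-1$ orbits, and the claim follows by induction. So the non-abelian factors
cost $O(n)$ tests on average in each pass.

\case{Cost of the abelian factors and of repeated passes}
The abelian factors cost at most $12u=O(n)$ tests in each pass, and the final
check costs at most $3n+1$. It remains to bound the number of passes.

For abelian $N$ of order $p^l$, the unsuccessful lifts correspond to the
complements of $N$. Their number is $0$ or $|Z^1(G/N_k,N)|$, a power of $p$. So if
any lift succeeds, then at least half do. Call the end of a phase \emph{premature}
if a successful lift existed. A premature end at the $j$-th abelian factor
requires fewer than $j$ successes in $12j$ trials, each with success probability
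at least $1/2$. This has probability at most $2^j(3/4)^{12j}<15^{-j}$. Each phase
thus ends prematurely with probability less than $1/14$. With probability at least
$6/7$, neither the phase with $d=d(G)-1$ nor that with $d=d(G)$ does so, and then
the last increase, if there is one, is necessary.

A necessary increase at an abelian factor $N$ passes both checks. Indeed, put
$Y=G/N_k$ and $C=C_Y(N)$, and let $a$ be greatest such that the module $N^a$ is a
quotient of $C$. By~\cite{AG} we have $|H^1(Y/C,N)|<|N|$, and so
\[ |N|^d=|Z^1(Y,N)|\le|Z^1(Y/C,N)|\,|\Hom_Y(C,N)|\le|N|^{2+a}. \]
The composition length of $G$ is at least $(a+1)l$, whence $dl\le8n/3$. The
expected number of passes is therefore at most $7/6$, and
Theorem~\ref{thm:tests} is proved.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Groups of Lie type of bounded rank satisfy $|S|\le P(S)^{O(1)}$. By taking $c_0$
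large, we may therefore assume that $S$ is alternating of degree $m$ or classical
of dimension $m$, with $m$ larger than any given constant. By~\cite{KLST}, the
order of $S$ determines its name, except that $\mathrm{PSp}_{2l}(q)$ and
$\Omega_{2l+1}(q)$ have the same order. Our procedure is identical for these two
groups. So we begin by comparing $|S|$ with the order formulae, for parameters at
most $n^3$.

\step{Alternating groups}
We first find the natural action. The stabiliser in $S$ of a point that it moves
lies in a maximal subgroup $M$ of index at most $n^2<|S|^{1/3}$. For large $m$,
this excludes the stabilisers of perfect matchings and, by~\cite{PS}, the
primitive subgroups. So $M$ is the stabiliser of an object $\pi$, which is a subset
of size at most $m/2$ or a partition into equal parts of size at least $3$. Take a
point $i$ in the subset or in one part, and two points $j,k$ outside it. A
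permutation fixing $\pi$ and $\pi^{(i,j)}$ preserves $\{i,j\}$. So one that also
fixes $\pi^{(i,k)}$ fixes $i$.

It follows that the stabiliser $H$ in $S$ of some three points of the given action
lies in a subgroup $A_{m-1}$. As $A_{m-1}$ is $2$-generated, it is generated by
$H$ and two elements of a transversal of $H$ in $S$. Trying all choices, we find a
subgroup of index $m$. The action of $X$ on its conjugates is the natural action.

Let $x_i'$ be $(1,2,\ldots,m)$ or $(1,2,\ldots,m-1)$, whichever has the parity of
$x_i$. Both are rigid. Let $y'=(1,2,m)\tau$, where $\tau$ is an involution on
$\{3,\ldots,m-1\}$ with the parity of $y$. Then $\langle x_1',y'\rangle$ contains
the conjugates of $(1,2,m)$ under $\langle x_1'\rangle$, and these generate $A_m$.
We may take for $\tau$ any matching between two fixed disjoint $k$-sets, where
$k\ge m/2-3$ has the right parity. For large $m$ and $c_0$ there are
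$k!\ge|S|^{1/3}\ge\kappa^4$ such matchings, and we list $\kappa^4$ of them. This
gives (i). It also gives (ii), because each orbit of $\Aut(S)$ contains at most
$\kappa$ of the pairs $(x_1',y')$.

\step{Classical groups}
We refer to~\cite{KL} for standard facts. Let $V$ be the natural module, over
$\F_Q$, where $Q=p^a$ is $q^2$ in the unitary case and $q$ otherwise. The module
is used only in the analysis. Put $l=m$ in the linear and unitary cases, and
$l=m/2$ otherwise. By~\cite{LaS}, every non-trivial irreducible complex character
of $S$ has degree at least $q^{l-2}$. In particular $q^{l-2}<n$, and so
$Q^m\le n^3$.

Choose $e\in\{m-5,m-4\}$, odd in the unitary case and even otherwise. By
Zsigmondy's theorem there is a prime $r$ modulo which $p$ has order $ae$. It
divides $|S|$, so $r\le n$. It does not divide $|\Out(S)|$, which is a divisor of
$8a(Q-1)$. Since $e>m/2$, the Sylow $r$-subgroups of $\Aut(S)$ are cyclic and lie
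in $S$. Use Lemma~\ref{lem:tools}(ii) to find $z\in S$ of order $r$.

The element $z$ is the image of a linear map $\hat z$ of order $r$. We have
$V=U\oplus W$, where $\hat z$ is irreducible on the $e$-dimensional space $U$ and
trivial on $W$. If there is a form, the summands are non-degenerate and
orthogonal. The centraliser of $\hat z$ in the isometry group of $U$ has order
$q^e-1$ in the linear case, $q^e+1$ in the unitary case, and $q^{e/2}+1$
otherwise. Hence
\begin{equation}\label{eq:cent}
 |C_S(z)|\le q^{l+O(1)},
\end{equation}
and $z$ is rigid. The maps $\hat z$ and $\hat z^Q$ have the same irreducible
characteristic polynomial on $U$, and are conjugate by an isometry of $U$. After
multiplying by an isometry of $W$, we may take the conjugating map in the
quasisimple classical group. So $z$ and $z^Q$ are conjugate in $S$.

\case{Conjugating elements of order $r$}
Let $z_1,z_2\in S$ have order $r$, and fix a point $\alpha$ moved by $z_1$. For
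each point $\alpha'$, look for $s\in S$ mapping $\alpha^{z_1^i}$ to
$(\alpha')^{z_2^i}$ for all $i$. If $z_1$ and $z_2$ are conjugate in $S$, we shall
find one.

Conversely, given such an $s$, let $D$ be the pointwise stabiliser in $S$ of the
cycle of $z_2$ through $\alpha'$. Then $z_2$ normalises $D$, with $z_2\notin D$
and $z_1^s\in Dz_2$. The Sylow $r$-subgroups are cyclic, so $r$ does not divide
$|D|$. Find an element of $D\langle z_2\rangle$ conjugating its Sylow subgroup
$\langle z_1^s\rangle$ to $\langle z_2\rangle$. It preserves the coset $Dz_2$, and
so conjugates $z_1^s$ to $z_2$. Thus conjugacy of elements of order $r$ can be
tested constructively in \NC.

For $x\in X$ we can now compute the set $J(x)$ of all $j\in\F_r^\times$ such that
$z^{x'}=z^j$ for some $x'\in Sx$, together with such elements $x'$. By the
Frattini argument $J(x)$ is a coset of the subgroup $J(1)$, and $x\mapsto J(x)$ is
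a homomorphism to the cyclic group $\F_r^\times/J(1)$. We have seen that
$Q\in J(1)$.

\case{Finding rigid elements}
The cyclic group $\langle J(x)\rangle$ contains $J(1)$. By Gasch\"utz's lemma it
is generated by a single $j\in J(x)$. We claim that every $x'\in Sx$ with
$z^{x'}=z^j$ is rigid.

Some power of $x'$ maps $z$ to $z^Q$. Its square $\gamma$ is induced by a
semilinear map $\hat\gamma$, which conjugates $\hat z$ to $\hat z^{Q^2}$. If
$\hat\gamma$ has field automorphism $\zeta\mapsto\zeta^{p^i}$, then taking
$p^i$-th powers preserves the set of eigenvalues of $\hat z$. So $p^i$ is a power
of $Q$ modulo $r$, whence $a$ divides $i$ and $\hat\gamma$ is linear. Over the
algebraic closure, $\hat\gamma$ permutes the $e$ eigenlines of $\hat z$ in $U$ in
at most two cycles. As $\dim W\le5$, the whole space is generated by seven vectors
under $\hat\gamma$. The centralising algebra of $\hat\gamma$ therefore has
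dimension at most $7m$. Since
$|C_{\mathrm{PGL}(V)}(\gamma)|\le|C_{\mathrm{GL}(V)}(\hat\gamma)|$, we obtain
$|C_{\Aut(S)}(x')|\le Q^{7m}|\Out(S)|\le\kappa$, as claimed.

\case{Choosing the elements $x_i'$}
We arrange that the $x_i'$ are rigid and generate a group containing $z$. If
$t\ge2$, choose them as in the preceding claim. Then $x_1'$ does not centralise
$z$, and $zx_2'$ is also rigid. Suppose that neither $\langle x_1',x_2'\rangle$
nor $\langle x_1',zx_2'\rangle$ contains $z$. Both are then complements of
$\langle z\rangle$ in $\langle x_1',x_2',z\rangle$, and they have order prime to
$r$ because the Sylow $r$-subgroups are cyclic. By the Schur--Zassenhaus theorem
they are conjugate by a power of $z$. This power must centralise $x_1'$, so it is
trivial. The two groups are then equal and contain $z$, a contradiction. So we
need at most replace $x_2'$ by $zx_2'$.

If $t=1$, apply Euclid's algorithm to the exponents of $J(x_1)$ and $J(y)$ in the
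cyclic group $\F_r^\times/J(1)$. After $O(\log n)$ moves of the form
$(x_1,y)\mapsto(yx_1^{-k},x_1)$, we have $J(x_1)=J(1)$. These moves are
invertible, respect cosets of $S$ and conjugation, and preserve the subgroup
generated. It is therefore enough to prove (ii) for the new pair. Now some
$x'\in Sx_1$ centralises $z$. One of $x'$ and $zx'$ has $z$ as a power, and so is
rigid. We take this element as $x_1'$.

\case{Choosing the elements $y'$}
Replace $X$ by $\langle x_1,\ldots,x_t,y,S\rangle$. Let $\mathcal M$ be the set of
maximal subgroups of $X$ that contain $z$ but not $S$. If $s\in S$ and
$\langle x_1',\ldots,x_t',sy\rangle\ne X$, then $sy\in M$ for some
$M\in\mathcal M$. For each $M$, this confines $s$ to one coset of $M\cap S$, which
has index $|X:M|$ in $S$.

By~\cite{GLT}, $X$ has $O(m^6\log q)$ conjugacy classes of maximal subgroups not
containing $S$. For one such class, the sum of $1/|X:M|$ over its members in
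$\mathcal M$ is the proportion of cosets of $M$ fixed by $z$. The group $S$ is
transitive on these cosets, and $|\chi(z)|\le|C_S(z)|^{1/2}$ for every irreducible
character $\chi$ of $S$. By~\eqref{eq:cent}, the proportion is at most
\[
 \frac1{|X:M|}+\max_{\chi\ne1}\frac{|\chi(z)|}{\chi(1)}\le q^{-l/2+O(1)} .
\]
So $\sum_{M\in\mathcal M}1/|X:M|\le1/4$ when $m$ is large. Moreover, all subgroups
of order $r$ in $M$ are conjugate in $M$. Hence $N_X(\langle z\rangle)$, which has
order at most $r\kappa$, is transitive on the conjugates of $M$ that contain $z$.
Thus $|\mathcal M|\le n^{O(1)}$.

Apply Lemma~\ref{lem:sample} to $S$ with $\varepsilon=n^{-c}$, where the absolute
constant $c$ is chosen so that $\varepsilon|\mathcal M|\le1/4$ and
$\varepsilon\kappa^4\le1/4$. We may assume that $c_0\ge c$. At least half of the
entries $s$ of the resulting list satisfy
$\langle x_1',\ldots,x_t',sy\rangle=X$. No single element makes up more than a
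proportion $\varepsilon+1/|S|\le2\varepsilon$ of the list. So by testing all the
entries we find at least $1/(4\varepsilon)\ge\kappa^4$ suitable elements $y'=sy$.
This gives (i), and (ii) follows as before from the rigidity of $x_1'$.
\end{proof}

The methods in the final proof are those of R\'onyai~\cite{Ron}, and we have only
to arrange them in parallel. The splitting of a semisimple algebra into simple
components was treated in parallel by Eberly~\cite{Eb}.

\begin{proof}[Proof of Lemma~\ref{lem:module}]
Starting with the identity and the given matrices, repeatedly take a basis of the
span of all products of two current matrices. After $O(\log\dim V)$ rounds we have
the enveloping algebra $\mathcal A$. Put $I_{-1}=\mathcal A$ and
\[
 I_i=\{x\in I_{i-1}:t_i(xy)=0\text{ for all }y\in\mathcal A\},\qquad
 t_i(x)=p^{-i}\,\mathrm{Tr}(\tilde x^{p^i})\bmod p,
\]
where $\tilde x$ is an integer matrix reducing to $x$. By \cite[Section 2]{Ron},
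$t_i$ is well defined and linear on the ideal $I_{i-1}$, and
$I_i=\Rad(\mathcal A)$ for $i=\lfloor\log_p\dim V\rfloor$. So logarithmically many
systems of linear equations give $\Rad(V)=V\Rad(\mathcal A)$. We may now assume
that $V$ and $\mathcal A$ are semisimple.

In a commutative $\F_p$-algebra the map $x\mapsto x^p$ is linear. If its kernel is
non-zero, we obtain a zero divisor. Otherwise the algebra is a product of fields.
Each member $x$ of a basis of the fixed space then gives a partition of $1$ into
the idempotents $1-(x-c)^{p-1}$, for $c\in\F_p$. The common refinement of these
partitions consists of the primitive idempotents. We compute it by merging the
partitions in pairs and discarding zeros. In particular, we can find in \NC\ a
zero divisor in any commutative algebra that is not a field, and the roots of a
separable polynomial in a finite extension of $\F_p$.

Applying this to the centre, we reduce to the case where $\mathcal A$ is an
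algebra of $s\times s$ matrices over a field $E$. If $x$ is a zero divisor, then
linear equations give a left identity $e$ of $x\mathcal A$, which is an idempotent
other than $0$ and $1$. Pass to the smaller of $e\mathcal Ae$ and
$(1-e)\mathcal A(1-e)$, and repeat. After at most $\log s$ rounds we have a
primitive idempotent $e$. Then $M=e\mathcal A$ is irreducible, and an $E$-basis
$v_1,\ldots,v_k$ of $Ve$ gives the isomorphism $M^k\to V$,
$(m_j)\mapsto\sum_jv_jm_j$.

It remains to find a zero divisor when $s>1$. Starting with $Y=E$, repeatedly
adjoin to $Y$ a new element of its centraliser. If $Y$ ceases to be a field we
have finished. Otherwise, after at most $\log s$ steps, $Y$ is a self-centralising
field of degree $s$ over $E$. Replace $E$ by an intermediate field over which $Y$
has prime degree, and $\mathcal A$ by its centraliser. We may thus assume that $s$
is prime.

Solve linear equations for $c\ne0$ with $yc=cy^{|E|}$ for all $y\in Y$. By the
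Skolem--Noether theorem $c$ is invertible,
$\mathcal A=\bigoplus_{i=0}^{s-1}Yc^i$, and $c^s=\gamma\in E$. If $E[c]$ is not a
field we have finished. Otherwise $T^s-\gamma$ is irreducible over $E$, and we
find a root $\beta\in Y$. Its norm to $E$ is $(-1)^{s-1}\gamma$. If $s=2$, we
multiply $\beta$ by an element of norm $-1$. One can be found by searching the
subfield $\F_{p^2}$, on which the norm is either squaring or the norm to $\F_p$.
Now $c'=\beta^{-1}c$ satisfies $(c')^s=1$, while $1,c',\ldots,(c')^{s-1}$ are
linearly independent. Hence $c'-1$ is a zero divisor.
\end{proof}

\end{document}
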